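\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\fg}{\mathfrak{g}}\newcommand{\fk}{\mathfrak{k}}\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cE}{\mathcal{E}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cK}{\mathcal{K}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cO}{\mathcal{O}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cT}{\mathcal{T}}\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\begin{frontmatter}
\title{The bi-Hamiltonian members of a Camassa-Holm type family with an arbitrary function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
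The four-component CH type system of Li, Liu and Popowicz and the multi-component system of Xia and Qiao contain an arbitrary function $\Gamma$. Their bi-Hamiltonian structures were obtained for $\Gamma=0$. For a $2N$-component family containing both systems, we find all analytic functions $\Gamma$ of the potentials in the cubic terms for which an invertible Hamiltonian operator exists. For each of them we construct three compatible Hamiltonian operators, a bi-Hamiltonian representation and infinitely many commuting local symmetries. A conjecture of Xia and Qiao follows as a special case.
\bigskip

\noindent
Mathematical Subject Classification: 37K10, 37K05
\end{abstract}
\begin{keyword} Bi-Hamiltonian structure, Classification, Dirac reduction, Lax pair, Symmetry.
\end{keyword}
\end{frontmatter}

\section{Introduction}

Many equations are now known to share with the Camassa-Holm (CH) equation \cite{CH}
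\[
m_t+um_x+2u_xm=0,\qquad m=u-u_{xx},
\]
a Lax pair, two Hamiltonian structures and peaked solitons. Those with cubic nonlinearity include the modified CH equation \cite{Fokas,OR}, the Novikov equation \cite{Novikov} and their two-component extensions \cite{SQQ,GX1}.

Li, Liu and Popowicz \cite{LLP} placed these examples, together with the three-component system of Geng and Xue \cite{GX2}, under a single $3\times3$ spectral problem. It leads to the system
\begin{equation}\label{four}
\left\{\begin{array}{r}
m_{1t}+(\Gamma m_{1})_{x}+n_{2}(g_{1}g_{2}-\Gamma)+m_{1}(f_{2}g_{2}+2f_{1}g_{1})=0,\\[3pt]
m_{2t}+(\Gamma m_{2})_{x}-n_{1}(g_{1}g_{2}-\Gamma)-m_{2}(f_{1}g_{1}+2f_{2}g_{2})=0,\\[3pt]
n_{1t}+(\Gamma n_{1})_{x}-m_{2}(f_{1}f_{2}-\Gamma)-n_{1}(f_{2}g_{2}+2f_{1}g_{1})=0,\\[3pt]
n_{2t}+(\Gamma n_{2})_{x}+m_{1}(f_{1}f_{2}-\Gamma)+n_{2}(f_{1}g_{1}+2f_{2}g_{2})=0,
\end{array}\right.
\end{equation}
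where $\Gamma$ is arbitrary, $m_i=u_i-u_{ixx}$, $n_i=v_i-v_{ixx}$ and
\[
f_1=u_2-v_{1x},\quad f_2=u_1+v_{2x},\quad g_1=v_2+u_{1x},\quad g_2=v_1-u_{2x}.
\]
Their main theorem says that \eqref{four} is bi-Hamiltonian for $\Gamma=0$. In that case there is no transport term and the peakons do not move. They did not expect the property to hold for general $\Gamma$.

Xia and Qiao \cite{XQ} found a $2N$-component system with the same freedom and gave its bi-Hamiltonian structure for $N=2$, $\Gamma=0$. For a choice of $\Gamma$ with moving peakons they obtained one Hamiltonian operator and conjectured that the system is bi-Hamiltonian. They also asked whether these systems have infinitely many commuting symmetries. For $N=1$, Hay, Hone, Novikov and Wang \cite{HHNW} removed the arbitrary function from the Lax pair by a reciprocal and a gauge transformation. They concluded that the Lax pair and its conservation laws do not imply integrability, which should occur only for exceptional $\Gamma$. Further four-component systems with a Hamiltonian structure appear in \cite{Pop}, and classifications of two-component CH type systems in \cite{HNW,HNS}. As far as we know, the exceptional functions in \eqref{four} and in the Xia-Qiao system have not been determined.

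We study this question for the system
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
m_t+D(\Gamma m)+(fm)g+(fg)m=0,\quad & Dg=-m,\\[3pt]
n_t+D(\Gamma n)-(ng)f-(fg)n=0, & Df=n.
\end{array}\right.
\end{equation}
Here $m,g$ are columns and $n,f$ are rows of length $N\ge2$. The operator $D$ acts by $Dg=g_x-Ag$ on columns and by $Df=f_x+fA$ on rows, where $A$ is any constant $N\times N$ matrix. The system \eqref{four} is the case
\begin{equation}\label{dict}
A=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
m=\binom{m_1}{n_2},\quad n=(n_1,m_2),\quad g=\binom{g_1}{f_2},\quad f=(f_1,g_2),
\end{equation}
and the Xia-Qiao system is the case $A=-I$.

Let $\Gamma$ be an analytic function of $f$ and $g$. We prove that \eqref{sys} is Hamiltonian with respect to an invertible operator, local or nonlocal, \emph{if and only if}
\begin{itemize}
\item[(I)] $\Gamma=c_0+c\,fg$ with constants $c_0,c$, or
\item[(II)] $N=2$ and $\Gamma=fCg$ with a constant matrix $C$ such that $C^2=0$ and $\tr(AC)=1$.
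\end{itemize}
In all these cases the system is in fact bi-Hamiltonian. The theorem of \cite{LLP} is the case $c_0=c=0$ with the data \eqref{dict}.

Section 2 gives the precise definitions and constructs the Hamiltonian operators. Section 3 shows that the list (I), (II) is complete. Section 4 produces the commuting symmetries. Section 5 treats the systems of \cite{LLP} and \cite{XQ}, and derives the three-component Hamiltonian pair from the four-component one, a point left open in \cite{LLP}. Section 6 lists what remains open, and the Jacobi identity is proved in the Appendix.

\section{Bi-Hamiltonian structures}

All scalars are complex. Let $\fg=sl_{N+1}$ with the form $(a,b)=\tr ab$. Write $\fg=\fk\oplus\fp$ for the block diagonal and off-diagonal parts, the blocks having sizes $N$ and $1$. We identify $A$ with $\diag(A,0)$ and put
\begin{gather*}
M=\begin{pmatrix}0&m\\ n&0\end{pmatrix},\qquad
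W=\begin{pmatrix}0&g\\ f&0\end{pmatrix},\qquad
P=\begin{pmatrix}0&-g\\ f&0\end{pmatrix},\\
Q=\diag(-gf,\,fg),\quad J=\diag(0,-1),\quad D=\partial-\ad_A,\quad j=\ad_J .
\end{gather*}
The map $j$ commutes with $D$, vanishes on $\fk$, and satisfies $j^2=1$ on $\fp$. We have
\[
DP=M,\qquad DW=-jM,\qquad \delta Q=-[W,\delta P],\qquad DQ=[M,W].
\]
Define $X\xi=D(\xi M)$ for scalar $\xi$. Then \eqref{sys} reads
\begin{equation}\label{flow}
M_t=F:=[Q,M]-X\Gamma .
\end{equation}
By the relations above, this is the compatibility condition of
\begin{equation}\label{lax}
\Phi_x=(A+\lambda M)\Phi,\quad \Phi_t=(V_0-\lambda\Gamma M)\Phi,\quad V_0=\lambda^{-2}J+\lambda^{-1}W+Q .
\end{equation}

A \emph{local function} is a meromorphic function of finitely many of $x,M,M_x,\dots$, taken as a germ at a fixed point of the jet space. These functions form a differential field $\cV$. The entries of $P$ are further independent variables. A \emph{rational operator} is a matrix over the skew field of fractions of $\cV[\partial]$. It is \emph{Hamiltonian} if it is skew-adjoint and satisfies the Jacobi identity in the sense of \cite{DSK}. A prime denotes the Fr\'echet derivative with respect to $M$, so $P'=D^{-1}$. A star denotes the formal adjoint, with $\partial_t^*=-\partial_t$.

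The flow \eqref{flow} \emph{preserves} a rational operator $\cH$ if $\cH_t=F'\cH+\cH F'^*$, that is,
\begin{equation}\label{pres}
\cD\cH+\cH\cD^*=0,\qquad \cD=\partial_t-F'.
\end{equation}
For skew-adjoint $\cH$ this says that $\cD\cH$ is self-adjoint. The flow is \emph{Hamiltonian} with respect to a Hamiltonian operator $\cH$ if $F=\cH\,\delta H/\delta M$ for some functional $H$, with a suitable choice of primitives, and \eqref{pres} holds. In the local theory \eqref{pres} is automatic. Since our operators and functionals are nonlocal, we include it in the definition and verify it separately.

We start from the operators
\begin{equation}\label{KL}
\cK=D,\qquad \cL=-\ad_M D^{-1}\ad_M
\end{equation}
on $\fp$, and the functionals
\[
H_0=\int (fg)(ng)\,dx,\qquad H_1=\int ng\,dx .
\]
For the data \eqref{dict} these are the operators and functionals of \cite{LLP}. The blocks of $\delta H/\delta M$ are $\delta H/\delta n$ (upper) and $\delta H/\delta m$ (lower). Also $\delta H/\delta g=D(\delta H/\delta m)$ and $\delta H/\delta f=-D(\delta H/\delta n)$. From $\delta H_0/\delta g=(ng)f+(fg)n$ and $\delta H_0/\delta f=(fm)g+(fg)m$ we get
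\begin{equation}\label{zero}
\frac{\delta H_1}{\delta M}=W,\qquad
\cK\frac{\delta H_0}{\delta M}=\cL\frac{\delta H_1}{\delta M}=[Q,M].
\end{equation}
Since $X^*\eta=-(M,D\eta)$, it follows that
\begin{equation}\label{inv}
X^*\frac{\delta H_0}{\delta M}=X^*\frac{\delta H_1}{\delta M}=0 .
\end{equation}

To linearize \eqref{flow}, put
\[
\nabla=\partial_t+\Gamma D-\ad_Q,\qquad \cO=\nabla+\Gamma_x=-\nabla^* .
\]
The system is $\cO M=0$, and therefore $\cO\ad_M=\ad_M\nabla$. Because $DQ=[M,W]$, the two expressions
\begin{equation}\label{S}
\cS=\cO D-\ad_M\ad_W=D\nabla-\ad_W\ad_M
\end{equation}
agree. They are adjoint to each other, so $\cS$ is self-adjoint. Let $\Gamma_P$ be the differential of $\Gamma$ as a function of $P$. Then
\[
\cD=\cD_0+X\Gamma',\qquad \cD_0=\cS D^{-1},\qquad \Gamma'=\Gamma_PD^{-1}.
\]

\begin{lem}\label{lin}
Let $\dot\Gamma=\Gamma_P[A,P]$, $\cT_0=\partial_t+\Gamma\partial-\Gamma_x$ and $\cT=\partial_t+\Gamma\partial-\dot\Gamma$.
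\begin{itemize}
\item[(i)] $\cD_0X=X\cT_0$ and $\cD X=X\cT$.
\item[(ii)] $\cD_0\cK$ and $\cD_0\cL$ are self-adjoint.
\item[(iii)] If $R=R_{\fk}+R_{\fp}$ satisfies
\begin{equation}\label{R}
DR=\lambda[M,R],\qquad (\partial_t+\Gamma D)R=[V_0,R],
\end{equation}
then $\cS R_{\fp}=0$.
\end{itemize}
\end{lem}
\begin{proof}
(i) By \eqref{S}, $\cD_0X\xi=D\nabla(\xi M)=X\cT_0\xi$. Moreover $\Gamma'X=\Gamma_PM=\Gamma_x-\dot\Gamma$.

(ii) We have $\cD_0\cK=\cS$. Next, $\ad_{DW}=\ad_M j$ on $\fp$, which gives
\begin{align*}
\cD_0\cL&=-\ad_M(\nabla-\ad_WD^{-1}\ad_M)D^{-1}\ad_M\\
&=-\ad_MD^{-1}\bigl(\cS-\ad_M jD^{-1}\ad_M\bigr)D^{-1}\ad_M .
\end{align*}
This is self-adjoint, since $j$ and $D$ are commuting skew-adjoint operators.

(iii) By \eqref{R}, $DR_{\fp}=\lambda[M,R_{\fk}]$ and $\lambda\nabla R_{\fk}=[W,R_{\fp}]$. Hence $\cS R_{\fp}=[M,\lambda\nabla R_{\fk}-[W,R_{\fp}]]=0$.
\end{proof}

Now let $w$ and $b$ be nonzero local functions, with no explicit dependence on $x$, such that
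\begin{equation}\label{wb}
w'X=\partial\circ(w-b).
\end{equation}
By \eqref{wb}, the operators
\[
\Pi=1+Xb^{-1}\partial^{-1}w',\qquad \Pi^{-1}=1-Xw^{-1}\partial^{-1}w'
\]
are indeed inverse to each other, and $\Pi Xw^{-1}=Xb^{-1}$. We define
\begin{equation}\label{triple}
\cK_w=\Pi\cK\Pi^*,\qquad \cL_w=\Pi\cL\Pi^*,\qquad \cN_w=Xb^{-1}\partial^{-1}b^{-1}X^* .
\end{equation}
These formulas are modelled on the behaviour of Hamiltonian operators under reciprocal transformations \cite{FP,LZ}, here $d\tilde x=w\,dx-w\Gamma\,dt$. The idea of looking for a quantity carried along by the flow is present in \cite{HHNW}, for the system of \cite{SQQ}. We shall build $w$ from
\[
\rho=\frac{n\,Dm-(Dn)\,m}{2nm},
\]
which for \eqref{dict} is $-2$ times the density of the conserved quantity $\rho_{-1}$ of \cite{LLP}.

\begin{thm}\label{exist}
(a) Every linear combination of $\cK_w,\cL_w,\cN_w$ is a Hamiltonian operator. The three operators are linearly independent, and $\cK_w$ is invertible.

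(b) If $w_t+(\Gamma w)_x=0$ by virtue of \eqref{sys}, then \eqref{sys} preserves the three operators and is bi-Hamiltonian:
\begin{equation}\label{biham}
M_t=\cK_w\frac{\delta H_0}{\delta M}=\cL_w\frac{\delta H_1}{\delta M}.
\end{equation}

(c) The hypotheses hold in case (I) with
\begin{equation}\label{wI}
w=1+\frac c2\,\rho,\qquad b=1 .
\end{equation}
In case (II), write $C=z\bar z$ with a column $z$ and a row $\bar z$. Then they hold with
\begin{equation}\label{wII}
w=\Bigl(\ln\frac{\bar zm}{nz}\Bigr)_x-\tr A-\frac32\,\rho,\qquad b=\frac{nm}{nCm}.
\end{equation}
\end{thm}
\begin{proof}
(a) The Jacobi identity is proved in the Appendix. The operator $\cK_w$ is a product of invertible operators. We have $\cN_w=\Pi\cN\Pi^*$ with $\cN=Xw^{-1}\partial^{-1}w^{-1}X^*$. The operators $\cK$ and $\cN$ have order one, with leading coefficients of rank $2N$ and $1$, while $\cL$ has order $-1$. This proves independence.

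(b) The Fr\'echet derivative of the identity $w'F+(\Gamma w)_x=0$ is
\[
w'\cD=(\partial_t+\partial\circ\Gamma)\,w'+\partial\circ w\,\Gamma' .
\]
The identity itself gives $\cT_0w^{-1}=w^{-1}(\partial_t+\Gamma\partial)$. Hence $\cE=w^{-1}\partial^{-1}w'$ satisfies $\cE\cD=\cT_0\cE+\Gamma'$. By Lemma \ref{lin}(i),
\[
\Pi^{-1}\cD=\cD-X\Gamma'-X\cT_0\cE=\cD_0(1-X\cE)=\cD_0\Pi^{-1}.
\]
So $\cD\Pi=\Pi\cD_0$, and it suffices to know that $\cD_0\cK$, $\cD_0\cL$ and $\cD_0\cN$ are self-adjoint. The first two are covered by Lemma \ref{lin}(ii). The third is $Xw^{-1}(\partial_t\partial^{-1}+\Gamma)w^{-1}X^*$, which is self-adjoint.

By \eqref{inv}, $\Pi^*$ fixes both gradients. In view of \eqref{zero}, both right-hand sides of \eqref{biham} are then $\Pi[Q,M]$. By \eqref{wb},
\[
w'[Q,M]=w'F+w'X\Gamma=-(b\Gamma)_x .
\]
With the primitive $-b\Gamma$ we obtain $\Pi[Q,M]=[Q,M]-X\Gamma=F$.

(c) Under $\delta M=X\xi$, the numerator $\nu$ of $\rho$ varies by $\xi\nu_x+3\xi_x\nu$, and $nm$ varies by $\xi(nm)_x+2\xi_xnm$. Under $\delta m=Em$, $\delta n=-nE$, the product $nm$ is fixed and $\delta\nu=2n(DE)m$, where $DE=E_x-[A,E]$. Therefore, for $Y\in\fk$,
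\begin{equation}\label{rho}
\rho'X=\partial\circ\rho,\qquad \rho'[Y,M]=(h,DY),\qquad h=\diag\Bigl(\frac{mn}{nm},\,-1\Bigr).
\end{equation}
Since $[h,M]=2jM$, we have $\rho'[Q,M]=2(jM,W)=-2(fg)_x$. Thus, for every $\Gamma$,
\begin{equation}\label{rhot}
\rho_t+(\Gamma\rho)_x=-2(fg)_x .
\end{equation}
Equations \eqref{rho} and \eqref{rhot} prove the claim for \eqref{wI}.

In case (II) we have $\bar zz=0$ and $\bar zAz=1$. Choose a basis with $z=(0,1)^T$ and $\bar z=(1,0)$, and denote components by superscripts. Then $A_{12}=1$ and $\Gamma=f^2g^1$. The terms containing $m^2$ and $n^1$ cancel from two of the equations \eqref{sys}, which become
\begin{align*}
m^1_t+(\Gamma m^1)_x&=(\Gamma A_{11}-f^1g^1-fg)\,m^1,\\
n^2_t+(\Gamma n^2)_x&=(-\Gamma A_{22}+f^2g^2+fg)\,n^2 .
\end{align*}
So $\zeta=\ln(m^1/n^2)$ satisfies $\zeta_t+\Gamma(\zeta_x-\tr A)=-3fg$. Differentiating in $x$ and using \eqref{rhot}, we get $w_t+(\Gamma w)_x=0$. Finally,
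\[
\zeta'X=\zeta_x-\tr A-\frac{m^2}{m^1}-\frac{n^1}{n^2}=\zeta_x-\tr A-b ,
\]
which together with \eqref{rho} gives \eqref{wb}.
\end{proof}

In case (I) the constant $c_0$ enters \eqref{biham} as the constant of integration in $X\partial^{-1}$. If $c=0$ and $c_0\ne0$, then $\Pi=1$ and this factor occurs only in $\cN_w$. One then uses the pair $\cK+\cN_w$, $\cL+\cN_w$. Its first member has an invertible leading coefficient and so is invertible.

\section{Classification of the arbitrary function}

The converse of Theorem \ref{exist} needs only \eqref{pres}. The Jacobi identity is not used, and there is no bound on the order or the nonlocality of the operator.

\begin{thm}\label{class}
Let $N\ge2$, and let $\Gamma$ be an analytic function of $f,g$ on a connected open set. If \eqref{sys} preserves an invertible rational operator, then $\Gamma$ is of type (I) or (II).
\end{thm}

We may assume that germs are taken at $x=0$. Throughout this section we conjugate all matrices by $e^{-xA}$ and keep the same letters. Then $D=\partial$, and the arbitrary function becomes $\Gamma(x,P)=\Gamma(e^{x\ad_A}P)$. The function $\dot\Gamma$ of Lemma \ref{lin} becomes its derivative with respect to the explicit $x$, and a dot will always denote this derivative.

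Put $\partial_\tau=\partial_t+\Gamma\partial$, $M_k=\partial^kM$ and $P_i=\partial_\tau^iP$. From $\partial\partial_\tau=(\partial_\tau+\Gamma_x)\partial$ and \eqref{flow} we get
\begin{equation}\label{q}
\partial P_i=q_iM,\qquad q_0=1,\qquad q_{i+1}=\partial_\tau(q_i)+q_i\ad_Q .
\end{equation}
The endomorphisms $q_i$ of $\fp$ are polynomials in $P_0,\dots,P_{i-1}$ that do not involve $\Gamma$. The variables $x,M_k,P_i$ $(k,i\ge0)$ are free coordinates on the prolonged equation. Let $\cU\supset\cV$ be the field of meromorphic germs in finitely many of them. Let $\Omega$ be the $\cU$-vector space with basis the components of $dM_k$ and $dP_i$, where we set $dx=0$. The derivations $\partial$ and $\partial_t$ act on $\Omega$ and commute with $d$.

We shall also regard the entries of $R\in\fg$ as indeterminates whose derivatives are given by the compatible equations \eqref{R}. For a Laurent polynomial $\vartheta$ in $\lambda$ with coefficients in $\fg\otimes\cU$,
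\begin{equation}\label{theta}
\partial(\vartheta,R)=(\partial\vartheta-\lambda[M,\vartheta],R),\qquad
\partial_\tau(\vartheta,R)=(\partial_\tau\vartheta-[V_0,\vartheta],R).
\end{equation}
Note that $\fp$ generates $\fg$, so only the zero element of $\fg$ commutes with $\fp$.

\begin{lem}\label{tors}
$\Omega$ has no nonzero finite-dimensional $\partial$-invariant subspace.
\end{lem}
\begin{proof}
Let $\Sigma$ be such a subspace. Suppose that some $dM_k$ occurs in $\Sigma$, and take $k$ maximal. Applying $\partial$ produces $dM_{k+1}$, which is impossible. So $\Sigma$ lies in the span of the $dP_i$.

Take a basis of $\Sigma$ in reduced echelon form, $\omega_a=dy_a+\sum_b\beta_{ab}\,d\bar y_b$, where $y_a,\bar y_b$ are distinct components of the $P_i$. In the relations
\begin{equation}\label{ech}
\partial\omega_a=\sum_{a'}\gamma_{aa'}\omega_{a'},
\end{equation}
the coefficients of $dy_{a'}$ express $\gamma_{aa'}$ as a polynomial in the $\beta$'s, $M$ and the $P_i$. The coefficients of $d\bar y_b$ then do the same for $\partial\beta_{ab}$. If some $\beta_{ab}$ depended on $M_k$, with $k\ge0$ maximal among all the $\beta$'s, then $\partial\beta_{ab}$ would depend on $M_{k+1}$, whereas the polynomial does not. Hence the $\beta_{ab}$ are independent of all $M_k$.

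By \eqref{q}, the action of $\partial$ on $\Omega$ is the same for every $\Gamma$, so we may now take $\Gamma=0$. By Lemma \ref{lin}(iii), $\delta P=R_{\fp}$ then solves the linearized system. Thus $dP_i\mapsto\partial_t^iR_{\fp}$, $dM_k\mapsto\partial^{k+1}R_{\fp}$ defines a $\cU$-linear map that commutes with $\partial$. It sends $\omega_a$ to $(\vartheta_a,R)$, where $\vartheta_a$ is a polynomial in $\lambda^{-1}$ independent of all $M_k$. If $\omega_a=\sum_{i\le l}(s_i,dP_i)$ with $s_i\in\fp\otimes\cU$ and $s_l\neq0$, the coefficient of $\lambda^{-2l}$ in $\vartheta_a$ is $(-j)^ls_l$. So $\vartheta_a\ne0$.

Let $\lambda^e$ be the highest power that occurs in any $\vartheta_a$. By \eqref{theta} and \eqref{ech}, its coefficient in each $\vartheta_a$ commutes with $M$. This coefficient is independent of $M$, so it commutes with $\fp$ and vanishes. This is a contradiction.
\end{proof}

The lemma has two consequences. First, if $I\in\cU$ and $\partial I=0$, then $dI=0$, so $I\in\mathbb C$. Hence the kernel in $\cU$ of a nonzero scalar differential operator is finite-dimensional over $\mathbb C$.

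Second, $\Omega$ embeds in the space of rational row operators over $\cU$. Identify the span $\Omega_M$ of the $dM_k$ with the differential rows. For $\omega\in\Omega$, by \eqref{q}, there is a nonzero scalar differential operator $G$ with $G\omega\in\Omega_M$. The row attached to $\omega$ is $G^{-1}\circ(G\omega)$, which is the usual Fr\'echet derivative when $\omega$ is exact. If this row vanishes, then $G\omega=0$, and $\omega=0$ by the lemma. By the chain rule, the action of $\partial_t+\Gamma\partial$ on $\Omega$ corresponds to
\[
\Lambda\sigma=\sigma_t+\Gamma\partial\circ\sigma+\sigma F'=\partial_\tau\circ\sigma-\sigma\circ\cD .
\]

\begin{proof}[Proof of Theorem \ref{class}]
{\bf Step 1: an invariant differential row.}
Let $\cH$ be the preserved operator, and put $\sigma_0=X^*\cH^{-1}\ne0$. By \eqref{pres} and Lemma \ref{lin}(i), $\sigma_0\cD=-\cT^*\sigma_0$. This says that
\[
\Lambda\sigma_0=-(\Gamma_x+\dot\Gamma)\sigma_0 .
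\]
Choose a nonzero $G\in\cV[\partial]$ of least order $r$ such that $\sigma=G\sigma_0$ is differential. The $\cU$-span $E$ of $\sigma_0,\partial\sigma_0,\dots,\partial^r\sigma_0$ is invariant under $\Lambda$. By minimality, the parts of negative order of $\sigma_0,\dots,\partial^{r-1}\sigma_0$ are linearly independent over $\cV$, hence over $\cU$. So the differential rows in $E$ are the multiples of $\sigma$.

Regard $\sigma$ as an element of $\Omega_M$. Then $\Lambda\sigma\equiv(\beta,dP)$ modulo $\Omega_M$, where
\[
(\beta,v)=\sigma(\partial_vF)\qquad\text{for constant }v\in\fp .
\]
Here $\partial_v$ is the derivative with respect to $P$ in the direction $v$. We have used that it commutes with $\partial$ on functions of $x,P,M_k$. Modulo $\Omega_M$ and $dP_0,\dots,dP_{i-1}$, we have $\Lambda^{i+1}\sigma\equiv(\beta,dP_i)$. If $\beta\ne0$, these elements are linearly independent, although they all lie in $E$. Thus $\beta=0$. Consequently $\Lambda\sigma$ is differential and equals $\kappa\sigma$ for some $\kappa\in\cU$. We have found a nonzero differential row $\sigma$, with coefficients in $\cV$, such that
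\begin{equation}\label{sigma}
\sigma(\partial_vF)=0,\qquad (\partial_\tau-\kappa)\circ\sigma=\sigma\circ\cD .
\end{equation}
After composition with $\partial$ on the right, the second relation is an identity between differential operators and can be applied to functions.

\medskip\noindent
{\bf Step 2: the scalar operator $B=\sigma X$ is nonzero.}
Suppose that $B=0$. Then $(\partial_\tau-\kappa)\sigma\partial=\sigma\cS$. Write $\sigma(\partial R_{\fp})=(\vartheta,R)$, where $\vartheta=\sum\vartheta_i\lambda^i$ is a polynomial with coefficients in $\fg\otimes\cV$. Lemma \ref{lin}(iii) and \eqref{theta} give
\[
\partial_\tau\vartheta-[V_0,\vartheta]=\kappa\vartheta .
\]
If $\vartheta_e$ were the lowest nonzero coefficient, the terms in $\lambda^{e-1}$ would give $[J,\vartheta_{e+1}]+[W,\vartheta_e]=0$. The $\vartheta_i$ do not depend on $W$, so $\vartheta_e$ would commute with $\fp$. Hence $\vartheta=0$.

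Let $(s,\partial^k\,\cdot\,)$ be the leading term of $\sigma$. Then $\vartheta_{k+1}=(-\ad_M)^{k+1}s=0$. The matrix $M$ is semisimple, because $M^3=(nm)M$, and so $[M,s]=0$. For $s\in\fp\otimes\cV$, the upper left block of this equation shows that $s$ is a multiple of $M$. The coefficient of $\partial^{k+1}$ in $B$ is then $(s,M)\neq0$, a contradiction.

\medskip\noindent
{\bf Step 3: $\Gamma$ has degree at most two.}
By \eqref{sigma} and Lemma \ref{lin}(i), $(\partial_\tau-\kappa)B=B\cT$. So the finite-dimensional space $\ker B\subset\cU$ is invariant under $\cT$. If $P_l$ is the highest of the $P_i$ on which $\psi$ depends, then $P_{l+1}$ is the highest on which $\cT\psi$ depends. It follows that
\begin{equation}\label{ker}
\ker B\subset\cV .
\end{equation}

Fix $v\in\fp$, and put $\phi=\frac12\partial_v^2\Gamma$ and $Y=\frac12\partial_v^2Q$. The element $Y\in\fk$ is constant. Applying $\partial_v$ to the first equation of \eqref{sigma} gives
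\[
\sigma\partial\eta=0,\qquad \eta=[Y,P]-\phi M .
\]
The second equation then gives $\sigma\cD\partial\eta=0$. Now $\cS[Y,P]=0$, as one sees from \eqref{S} and $-[W,[Y,P]]=[Y,Q]$. Hence $\cD\partial\eta=X(\Gamma_P[Y,P]-\cT\phi)$. With the notation $\langle a,b\rangle=a\dot b-\dot ab$, we conclude that
\[
\psi:=\cT\phi-\Gamma_P[Y,P]=\phi_PP_1+\langle\Gamma,\phi\rangle-\Gamma_P[Y,P]
\]
lies in $\ker B$. By \eqref{ker}, $\psi$ depends on neither $P_1$ nor $P$. In particular $\phi_P=0$ for every $v$. Thus
\[
\Gamma=c_0+\Gamma_1+\Gamma_2,
\]
where $\Gamma_i$ is homogeneous of degree $i$ in $P$. The term $c_0$ is constant, because $x$ enters only through a linear substitution in $P$. Moreover $\phi=\Gamma_2(x,v)$ and $\psi=c_0\dot\phi$.

Let $v$ correspond to $(g,f)=(g_0,f_0)$, and put $K=g_0f_0$. Then $P\mapsto[Y,P]$ is the variation
\[
\delta_Kg=-(K+\tr K)g,\qquad \delta_Kf=f(K+\tr K).
\]
Since neither $\psi$ nor $\cT\psi=\langle\Gamma,\psi\rangle$ depends on $P$, we obtain
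\begin{equation}\label{alg}
\langle\Gamma_i,\phi\rangle=\delta_K\Gamma_i\quad(i=1,2),\qquad c_0\langle\Gamma_2,\dot\phi\rangle=0 .
\end{equation}

\medskip\noindent
{\bf Step 4: solution of \eqref{alg}.}
Suppose that $\Gamma_2$ has a part quadratic in $g$ or quadratic in $f$. Then we can choose $v$ with $K=0$ and $\phi\ne0$. By \eqref{alg}, all the functions $\Gamma_2(\cdot,P)$ of $x$ are constant multiples of this $\phi$, so their mutual brackets vanish. Hence $\delta_K\Gamma_2=0$ for all $K$ of rank one, and by linearity for $K=I$. This excludes the parts we assumed. Therefore
\[
\Gamma_2=fe^{-xA}Ce^{xA}g,\qquad \phi=\phi_K:=\tr(e^{-xA}Ce^{xA}K)
\]
for a constant matrix $C$. The relations \eqref{alg} are now linear in $K$, so they hold for all matrices $K$. With $\dot C=[C,A]$, the relation for $i=2$ at $x=0$ is
\begin{equation}\label{mat}
[K,C]=\tr(\dot CK)\,C-\tr(CK)\,\dot C\qquad\text{for all }K .
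\end{equation}

If $C$ is scalar, then $\phi_K=0$ for traceless $K$. So the linear form $\Gamma_1$ is $sl_N$-invariant, and it vanishes because $N\ge2$. This is case (I).

If $C$ is not scalar, then $\ad_C$ has rank at least $2N-2$, while by \eqref{mat} its image lies in the span of $C$ and $\dot C$. So $N=2$, and $C,\dot C$ form a basis of this image. In particular $C=[K,C]$ for some $K$. This gives $\tr C=\tr C^2=0$, that is, $C^2=0$. Taking $K=A$ in \eqref{mat} gives $\tr(AC)=1$. Taking $K=I$ in \eqref{alg} gives $\delta_I\Gamma_1=0$, so $\Gamma_1=0$. Finally, the functions $\phi_K$ are not all proportional, since $C$ and $\dot C$ are independent. The last relation in \eqref{alg} therefore forces $c_0\dot\phi_K=0$ for all $K$, so $c_0=0$. This is case (II).
\end{proof}

\section{Commuting symmetries}

We return to the original variables and assume (I) or (II), with $C=cI$ in case (I). For $Y\in\fk$ with upper left block $Y_{11}$, put $\ell(Y)=-\tr(CY_{11})$. Then $\Gamma=c_0+\ell(Q)$, with $c_0=0$ in case (II). We have
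\begin{equation}\label{ell}
\ell([Y,\tilde Y])+\ell(Y)\,\ell([A,\tilde Y])-\ell(\tilde Y)\,\ell([A,Y])=0 .
\end{equation}
In case (I) this holds because $\ell$ vanishes on commutators. In case (II) it is equivalent to \eqref{mat}, which is checked on the basis $K=I,C,A,K_0$, where $[K_0,C]=C$.

The matrix $M$ is diagonalizable, with eigenvalues $\pm\sqrt{nm}$ and $0$. We use the formal diagonalization of Drinfeld and Sokolov \cite{DS}. It gives an invertible series $T=\sum_{i\ge0}T_i\lambda^{-i}$ with local coefficients such that $T^{-1}(\partial-A-\lambda M)T$ is block diagonal, with blocks of sizes $1,1,N-1$. The same $T$ block-diagonalizes every operator $\partial_s-V$, with $V$ a Laurent polynomial in $\lambda$, that commutes with $\partial-A-\lambda M$. Indeed, the highest off-diagonal coefficient would otherwise commute with $T_0^{-1}MT_0$. Hence
\[
R=T\diag(1,-1,0)T^{-1}=\sum_{i\ge0}R_i\lambda^{-i}
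\]
satisfies $R_s=[V,R]$ for every such $V$. In particular it satisfies \eqref{R}.

This series is uniquely determined by
\[
R_0=M/\sqrt{nm},\qquad [M,R_{i+1}]=DR_i,\qquad R^3=R .
\]
The second condition fixes the component of $R_{i+1}$ in the image of $\ad_M$, and the third expresses the component in the kernel through $R_0,\dots,R_i$. By induction, $R_i\in\fk$ for odd $i$ and $R_i\in\fp$ for even $i$. Also, for $i\ge1$, the term of highest order in $R_i$ is $(nm)^{-1/2}\ad_M^{-i}$ applied to the component of $\partial^iM$ in the image of $\ad_M$.

\begin{thm}\label{symm}
In cases (I) and (II), the local flows
\begin{equation}\label{higher}
M_{s_i}=[R_i,M]-D\bigl(\ell(R_i)M\bigr),\qquad i=3,5,7,\dots,
\end{equation}
are linearly independent, commute with each other, and commute with \eqref{sys}.
\end{thm}
\begin{proof}
Put $\ell_i=\ell(R_i)$. The flow \eqref{higher} acts on $P$ by $P_{s_i}=-R_{i-1}-\ell_iM$. The commutator of this expression with $M$ has order exactly $i-1$. Since a local function annihilated by $D$ depends on $x$ only, the flows are independent.

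Consider two flows $\cO_aM=0$, $a=1,2$, where
\[
\cO_a=\partial_a+D\circ\gamma_a-\ad_{Y_a},\qquad \gamma_a=\ell(Y_a),
\]
and a constant may be added to $\gamma_a$ in case (I). Suppose that
\begin{equation}\label{flat}
(\partial_1+\gamma_1D)Y_2-(\partial_2+\gamma_2D)Y_1=[Y_1,Y_2].
\end{equation}
Applying $\ell$ and using \eqref{ell}, we get $(\partial_1+\gamma_1\partial)\gamma_2=(\partial_2+\gamma_2\partial)\gamma_1$. Together with \eqref{flat}, this gives $[\cO_1,\cO_2]=[\partial_1,\partial_2]$. Hence $[\partial_1,\partial_2]M=0$, and it remains to verify \eqref{flat}.

The flow \eqref{higher} has the Lax matrix $V=-\sum_{k<i}\lambda^{i-k}R_k-\lambda\ell_iM$. From $R_{s_i}=[V,R]$ we get
\[
(\partial_{s_i}+\ell_iD)R_l=\sum_{k=i}^{i+l}[R_k,R_{i+l-k}].
\]
Since $\sum_{k=0}^{i+l}[R_k,R_{i+l-k}]=0$, this gives \eqref{flat} for the pair $R_i,R_l$. For the pair $Q,R_i$, it follows from
\[
(\partial_t+\Gamma D)R_i=[W,R_{i-1}]+[Q,R_i],\qquad (\partial_{s_i}+\ell_iD)Q=[W,R_{i-1}].
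\]
The first of these comes from \eqref{R}, and the second from $\delta Q=-[W,\delta P]$.
\end{proof}

\section{Special cases and reductions}

\subsection{The four-component system}

For the data \eqref{dict}, take $\bar z=(\alpha,\beta)$ and $z=(-\beta,\alpha)^T/(\alpha^2-\beta^2)$ in case (II). Let $\Gamma$ be an analytic function of $f_1,f_2,g_1,g_2$. By Theorems \ref{exist} and \ref{class}, the system \eqref{four} is bi-Hamiltonian, with one of the two operators invertible, exactly when
\[
\Gamma=c_0+c\,(f_1g_1+f_2g_2)\qquad\text{or}\qquad
\Gamma=\frac{(\alpha g_1+\beta f_2)(\alpha g_2-\beta f_1)}{\alpha^2-\beta^2},
\]
where $\alpha^2\ne\beta^2$. For example, $\Gamma=g_1g_2$ is allowed, with
\[
w=\Bigl(\ln\frac{m_1}{m_2}\Bigr)_x-\frac32\rho,\qquad b=\frac{m_1n_1+m_2n_2}{m_1m_2}.
\]
For $\Gamma=k\,g_1g_2$ with $k\ne0,1$, the system still has a Lax pair and the conserved quantities of \cite{LLP}, but it has no invertible Hamiltonian operator.

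\subsection{The Xia-Qiao system}

In case (I), let $Z\xi=\xi\,jM$. From \eqref{rho}, $[h,M]=2jM$ and $(h,h)=2$, we get $\rho'\cL=2Z^*$ and $\rho'Z=\partial$. Hence $\cL\rho'^*=-2Z$ and $\rho'\cL\rho'^*=-2\partial$. The operators \eqref{triple} become
\begin{align*}
\cK_w&=\Bigl(1+\frac c2X\partial^{-1}\rho'\Bigr)D\Bigl(1-\frac c2\rho'^*\partial^{-1}X^*\Bigr),\qquad \cN_w=X\partial^{-1}X^*,\\
\cL_w&=\cL+c\,(X\partial^{-1}Z^*+Z\partial^{-1}X^*)+\frac{c^2}2\,\cN_w .
\end{align*}

Take $A=-I$, $g=u_x-u$ and $f=-(v+v_x)$, so that $m=u-u_{xx}$ and $n=v-v_{xx}$. If the time in \eqref{sys} is $-(N+1)^{-2}$ times that of \cite{XQ}, then \eqref{sys} is the system CH$(N,H)$ of that paper, with $\Gamma=(N+1)^2H$. Its Example 2 is the case $N=2$, $\Gamma=-fg$.

For $A=-I$ and $c=-1$ we have $X-Z=\partial\circ M$, and
\[
\cL_w+\tfrac12\cN_w=\cL+(X-Z)\partial^{-1}(X-Z)^*-Z\partial^{-1}Z^* .
\]
In terms of the components $m_i,n_i$ of $m,n$, this operator has the entries
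\begin{align*}
(m_i,m_k):&\quad -\partial m_i\partial^{-1}m_k\partial+m_k\partial^{-1}m_i,\\
(m_i,n_k):&\quad -\partial m_i\partial^{-1}n_k\partial-\delta_{ik}\textstyle\sum_lm_l\partial^{-1}n_l,\\
(n_i,n_k):&\quad -\partial n_i\partial^{-1}n_k\partial+n_k\partial^{-1}n_i .
\end{align*}
For $N=2$ this is $-9$ times the operator given in Example 2 of \cite{XQ}. By Theorem \ref{exist}, $\cK_w$ is compatible with it and generates the same flow from $H_0$. This proves the conjecture of Xia and Qiao and extends it to every $N\ge2$. Theorem \ref{symm} answers their question on symmetries for all $\Gamma$ of types (I) and (II).

\subsection{The three-component reduction}

For $m_1=0$, the spectral problem of \eqref{four} is equivalent to that of \cite{GX2}. In \cite{LLP} its Hamiltonian pair $\cL_1,\cL_2$ was taken over from \cite{LL}, and the relation of this pair to \eqref{KL} was left open. The relation is again given by a correction along $X$.

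On $m_1=0$, the $m_1$-component of $X\xi$ is $-n_2\xi$. Hence
\[
\Pi_0\,\delta M=\delta M+X(\delta m_1/n_2)
\]
projects onto the variations of $(m_2,n_1,n_2)$. In these components,
\[
X=(\partial m_2+n_1,\ \partial n_1+m_2,\ \partial n_2)^T .
\]
With $\mu=m_2/n_2$, multiplication gives
\[
\Pi_0\cK\Pi_0^*=\begin{pmatrix}
-\mu\partial-\partial\mu&\mu+\partial\mu\partial&0\\
-\mu-\partial\mu\partial&\mu\partial+\partial\mu&1-\partial^2\\
0&\partial^2-1&0\end{pmatrix}.
\]
This is the operator $\cL_1$ of \cite{LLP}, with its entries simplified.

Next, $\Pi_0\cL\Pi_0^*\eta=\Pi_0[Y,M]$, where $DY=[M,\Pi_0^*\eta]$. Let $Y$ have upper left block $\left(\begin{smallmatrix}s+e&p\\ q&s-e\end{smallmatrix}\right)$. Then $\Pi_0[Y,M]=Z_ss+Z_ee+Z_pp+Z_qq$, where
\begin{align*}
Z_s&=-3(m_2,n_1,-n_2)^T,& Z_e&=(m_2,-n_1,-n_2)^T,\\
Z_p&=(\partial m_2,\ \partial n_1+m_2,\ \partial n_2)^T,& Z_q&=(0,-m_2,0)^T .
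\end{align*}
The equation for $Y$ reads
\[
6s_x=Z_s^*\eta,\quad 2(e_x+p-q)=Z_e^*\eta,\quad p_x+2e=Z_q^*\eta,\quad q_x-2e=Z_p^*\eta .
\]
Eliminating $e$ and $q$, we find $(\partial^3-4\partial)p=-\Xi^*\eta$, where
\[
\Xi=2Z_p-Z_e\partial+Z_q(2-\partial^2)=
\begin{pmatrix}m_2\partial+2m_{2x}\\ m_2\partial^2+3n_1\partial+2n_{1x}\\ 3n_2\partial+2n_{2x}\end{pmatrix}.
\]
Therefore
\begin{align*}
\Pi_0\cL\Pi_0^*={}&-\tfrac12\,\Xi(\partial^3-4\partial)^{-1}\Xi^*+\tfrac16Z_s\partial^{-1}Z_s^*\\
&+\tfrac12\bigl(Z_eZ_q^*-Z_qZ_e^*+Z_q\partial Z_q^*\bigr),
\end{align*}
which agrees entry by entry with the operator $\cL_2$ of \cite{LLP}.

\section{Concluding remarks}

For $N\ge2$ and analytic $\Gamma(f,g)$, the system \eqref{sys} obeys a dichotomy. In cases (I) and (II) it preserves three compatible Hamiltonian operators, is bi-Hamiltonian, and has infinitely many commuting local symmetries. In all other cases it preserves no invertible rational operator.

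Theorem \ref{class} does not cover $N=1$, non-invertible operators, or functions $\Gamma$ that depend on $m,n$, or on $u,v$ other than through $f,g$. All our statements belong to the formal calculus of variations. Whether the operators \eqref{triple} induce compatible Poisson brackets on the multipeakon solutions is a separate question, which we have not addressed.

\appendix
\section{The Jacobi identity}

We use the following theorem of De Sole, Kac and Valeri \cite[Theorem 2.2]{DSKV}. Let a commutative differential algebra carry a nonlocal Poisson vertex algebra structure. Let $\theta_1,\dots,\theta_r$ be elements whose matrix of brackets $\cG$ is an invertible matrix pseudodifferential operator. Then the Dirac bracket is again such a structure, and it descends to the quotient by the differential ideal generated by the $\theta_i$. For the structure given by an operator $\cH$, we have $\cG=\theta'\cH\theta'^*$, and the Dirac bracket is given by $\cH-\cH\theta'^*\cG^{-1}\theta'\cH$. We apply this theorem twice.

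Consider fields $a\in\fk$, $M\in\fp$ and scalar fields $y,L$, with dual variables $Y,\eta,\zeta,\xi$. Put $D_a=\partial-\ad_a$, and define a local operator by
\begin{align*}
a_t&=\beta(D_aY-[M,\eta])+(\xi a)_x,\\
M_t&=\alpha D_a\eta-\beta[M,Y]+(\xi M)_x,\\
y_t&=\gamma\zeta_x+(\xi y)_x,\\
L_t&=(a,Y_x)+(M,\eta_x)+y\zeta_x+2L\xi_x+L_x\xi .
\end{align*}
For $\alpha=\beta$ this is the standard Lie-Poisson operator of the semidirect product of vector fields with the centrally extended current algebra of $\fg\oplus\mathbb C$. Rescaling $M$ by a constant $s$ multiplies $\alpha$ by $s^2$ and changes nothing else. So the operator is Hamiltonian whenever $\alpha\beta\ne0$.

The first constraint is $a=A_0$, where $A_0$ is the traceless part of $\diag(A,0)$. Its matrix of brackets is $\beta D_a$, which is invertible. The reduction amounts to solving $a_t=0$ for $Y$, which gives
\[
Y=D^{-1}[M,\eta]-\beta^{-1}\xi A_0,\qquad
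(A_0,Y_x)=-(M,[A,\eta])-\beta^{-1}(A_0,A_0)\xi_x .
\]
The last term is absorbed by a constant shift of $L$. We obtain the Hamiltonian operator
\begin{equation}\label{mid}
\begin{pmatrix}\cP&0&X\\ 0&\gamma\partial&\partial\circ y\\ -X^*&y\partial&L\partial+\partial\circ L\end{pmatrix},\qquad \cP=\alpha\cK+\beta\cL,
\end{equation}
in the fields $(M,y,L)$. Its Jacobi identity is polynomial in $\alpha,\beta,\gamma$. It therefore holds for all values of these parameters in any commutative algebra of constants.

Replace $(\alpha,\beta,\gamma)$ by $\varepsilon(\alpha,\beta,\gamma)$, where now $\alpha,\beta,\gamma\in\mathbb C$, and work over $\mathbb C[\varepsilon]/(\varepsilon^3)$. This makes the next matrix of brackets invertible before the constraints are imposed. The constraints are $\chi=y-w$ and $L$, and we adjoin $(b+\chi)^{-1}$ to the algebra. By \eqref{wb} and \eqref{mid}, their matrix of brackets is
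\[
\cG=\begin{pmatrix}\varepsilon G&B_\chi\\ -B_\chi^*&L\partial+\partial\circ L\end{pmatrix},\qquad
G=w'\cP w'^*+\gamma\partial,\qquad B_\chi=\partial\circ(b+\chi).
\]
It is invertible modulo $\varepsilon$, hence invertible. On $\chi=L=0$, with $B_0=\partial\circ b$,
\[
\cG^{-1}=\begin{pmatrix}0&-(B_0^*)^{-1}\\ B_0^{-1}&\varepsilon B_0^{-1}G(B_0^*)^{-1}\end{pmatrix}.
\]
The brackets of $M$ with the constraints form the row $\Theta=(-\varepsilon\cP w'^*,\ X)$. The reduced operator is $\varepsilon\cP+\Theta\cG^{-1}\Theta^*$, which equals
\[
\varepsilon\Bigl(\cP+XB_0^{-1}w'\cP+\cP w'^*(B_0^*)^{-1}X^*+XB_0^{-1}G(B_0^*)^{-1}X^*\Bigr).
\]
Since $\Pi=1+XB_0^{-1}w'$ and $B_0^{-1}\partial(B_0^*)^{-1}=-b^{-1}\partial^{-1}b^{-1}$, this is
\[
\varepsilon\,(\alpha\cK_w+\beta\cL_w-\gamma\cN_w).
\]
Its Jacobi identity is $\varepsilon^2$ times that of the operator in parentheses, which does not contain $\varepsilon$. As $\varepsilon^2\ne0$, that operator is Hamiltonian for all $\alpha,\beta,\gamma$. This completes the proof of Theorem \ref{exist}(a).

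\end{document}
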